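\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\usepackage{geometry}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf 1}
\title{The in-degree threshold for long rainbow paths\\ in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-0.5in}

\begin{abstract}
Graham's rearrangement problem for groups leads to the following question: how long a rainbow path must a properly edge-colored digraph of minimum out-degree $d$ contain? Wilson recently obtained length $d-o(d)$ for $d$-regular digraphs. We show that the answer in general is governed by the maximum in-degree $\Delta$. Every vertex is the start of a rainbow path of length $d-O(d^{23/24}+\log_d\Delta)$, which gives a power saving in the regular case. We also construct digraphs showing that the term $\log_d\Delta$ is best possible up to a constant factor. Thus length $d-o(d)$ is guaranteed if and only if $\Delta=d^{o(d)}$. In particular, minimum out-degree $d$ alone does not guarantee it. This answers in the negative a question raised by Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan, and by Wilson.
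\end{abstract}

\section{Introduction}

A finite subset of a group is \textit{rearrangeable} if its elements can be listed so that no two partial products coincide. Graham \cite{Gr} conjectured in 1971 that every subset of $\mathbb F_p\setminus\{0\}$ has this property. Pham and Sauermann \cite{PS} completed the proof for large $p$, building on earlier work including \cite{BBKMM}. Kuang and Wang \cite{KW1} and Nguyen, Tran and Vu \cite{NTV} then treated all sufficiently large sets of nonzero elements in finite abelian groups. Very recently Kuang and Wang \cite{KW2} extended this to all finite groups.

\medskip

Behind these results lies a question about graphs. If $S\subseteq\Gamma\setminus\{1\}$ has size $d$, then giving each edge $(g,gs)$ the color $s$ makes $\Cay(\Gamma,S)$ a properly colored $d$-regular digraph. The set $S$ is rearrangeable exactly when this digraph has a rainbow path of length $d-1$. Schrijver asked whether every $d$-regular graph properly edge-colored with $d$ colors has such a path. Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY} asked the same for digraphs.

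\medskip

Much less is known without a group structure. For complete graphs, Alon, Pokrovskiy and Sudakov \cite{APS} gave an asymptotic answer. Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP} have now proved the exact statement, Andersen's conjecture \cite{An}, for large complete graphs, together with a directed analogue. A rainbow path of length $d-o(d)$ was found in \cite{BFMPY} in all $d$-regular graphs and in dense $d$-regular digraphs. Wilson \cite{Wi} extended this to all $d$-regular digraphs, with an unspecified $o(d)$ term.

\medskip

It is natural to hope that regularity is irrelevant. In a properly colored digraph of minimum out-degree $d$ the greedy algorithm gives length $d/2$, and in undirected graphs of minimum degree $d$ one can reach $2d/3$ \cite{JPS}. The problem of obtaining $d-o(d)$ from the minimum out-degree alone is raised in the concluding sections of both \cite{BFMPY} and \cite{Wi}. Wilson remarks that his method tolerates in-degrees $O(d)$, and explains why it goes no further.

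\medskip

Our first result gives a polynomial error term and allows far larger in-degrees.

\begin{theorem}\label{main}
Let $d$ be sufficiently large, and let $G$ be a properly edge-colored digraph with minimum out-degree at least $d$ and maximum in-degree at most $\Delta$. Then every vertex of $G$ is the start of a rainbow path of length at least
\[
d-20\,d^{23/24}-25\log_d\Delta .
\]
\end{theorem}

In particular, every properly colored $d$-regular graph or digraph has a rainbow path of length $d-O(d^{23/24})$. Our second result shows that the dependence on $\Delta$ cannot be removed and has the right order.

\begin{theorem}\label{example}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $d$. For every $k$ with $\sqrt d/c\le k\le d$ there is a properly edge-colored digraph with minimum out-degree at least $d$ and maximum in-degree at most $d^k$ in which every rainbow path has length at most $d-ck$.
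\end{theorem}

Taking $k=d$ gives digraphs of minimum out-degree $d$ with no rainbow path longer than $(1-c)d$. For $\Delta\ge d$, let $f(d,\Delta)$ be the largest $\ell$ such that every properly colored digraph with minimum out-degree at least $d$ and maximum in-degree at most $\Delta$ has a rainbow path of length $\ell$. The two theorems give the following.

\begin{corollary}
We have $f(d,\Delta)=d-o(d)$ if and only if $\Delta=d^{o(d)}$. Moreover, $f(d,d^k)=d-\Theta(k)$ uniformly for $d^{23/24}\le k\le d$.
\end{corollary}

We do not obtain the exact bound $d-1$ for regular digraphs, and for Cayley digraphs of finite groups the result of \cite{KW2} is stronger than ours.

\section{Notation and Terminology}

Digraphs are finite and have no loops or parallel edges, but may contain both $(u,v)$ and $(v,u)$. An edge-coloring is \textit{proper} if the edges leaving any vertex have distinct colors, and so do the edges entering it. An undirected graph is viewed as a digraph by directing each edge both ways. We write $N^+(v)$ for the out-neighborhood of $v$, and $\delta^+(G)$ and $\Delta^-(G)$ for the minimum out-degree and maximum in-degree.

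\medskip

Paths and walks are directed, and a single vertex counts as a path. A path $P$ has $|P|$ edges, vertex set $V(P)$, color set $C(P)$ and last vertex $\End(P)$. It is \textit{rainbow} if its edges have distinct colors. We write $\one_B$ for the indicator function of $B$, and $[d]=\{1,\dots,d\}$.

\medskip

We use the Chernoff bound in the following form. If $X$ is a sum of independent indicator variables with mean $\mu$, then $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$, and $\mathbb P(X\ge2\mu')\le e^{-\mu'/3}$ for every $\mu'\ge\mu$.

\medskip

In Sections \ref{overview}--\ref{main_proof}, $d$ is sufficiently large and
\[
q=\lfloor d^{1/24}\rfloor,\qquad E=d/q,\qquad T=q^4 .
\]

\section{Proof Overview}\label{overview}

For Theorem \ref{main} we grow a rainbow path $P$ so that \textit{every} vertex of $G$ has few out-neighbors on $P$. Whenever possible, we select $q^2$ possible next vertices that have never been selected before, and move to one of them at random. A fixed vertex is then very unlikely to have many out-neighbors on $P$. The probability is small enough to allow a union bound over $d^{o(d)}$ vertices.

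The obstacle is that we may be forced to return often to the set $B$ of vertices already selected. The next definition measures how often.

\begin{definition}\label{cost}
Let $G$ be a digraph with $\delta^+(G)\ge E$ and let $B$ be a set of vertices. Put $h_0(v)=0$. For $t\ge1$, let $h_t(v)$ be the $\lceil E\rceil$-th smallest of the numbers
\[
\one_B(w)+h_{t-1}(w),\qquad w\in N^+(v),
\]
counted with multiplicity. Thus at least $E$ of these numbers are at most $h_t(v)$, and fewer than $E$ are smaller than $h_t(v)$.
\end{definition}

\begin{definition}
A digraph is \textit{$B$-recurrent} if each of its walks on $T+1$ vertices meets $B$.
\end{definition}

If $h_T(\End(P))$ is small, we can take $T$ more steps and rarely visit $B$. If it is large, we find a recurrent subgraph.

\begin{lemma}\label{finder}
Let $G$ be a properly colored digraph with all out-degrees between $\delta$ and $d$, where $\delta\ge13E$. Let $x\in V(G)$ and $|B|\le q^2d$. If $h_T(x)\ge q^3$, then $G$ has a non-empty $B$-recurrent subgraph $H$ such that
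\begin{enumerate}
\item[\textbf{A1}] $\delta^+(H)\ge\delta-3E$;
\item[\textbf{A2}] every vertex of $H$ is the end of a rainbow path in $G$ that starts at $x$ and has length less than $T$. In particular, $|V(H)|\le d^T$.
\end{enumerate}
\end{lemma}

A recurrent digraph may be very sparse, but it can take the place of the dense subgraphs used in \cite{BFMPY,Wi}.

\begin{lemma}\label{recurrent}
Let $|B|\le q^2d$. Let $H$ be a properly colored $B$-recurrent digraph with at most $d^T$ vertices and all out-degrees between $\delta$ and $d$, where $\delta\ge10E$. Then $H$ has a vertex $y$ with the following property. For every set $F$ of at most $2T$ vertices and colors with $y\notin F$, there is a rainbow path in $H$ that starts at $y$, avoids $F$, and has length at least $\delta-10E$.
\end{lemma}

We prove this by joining up the paths given by the following lemma.

\begin{lemma}\label{forest}
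Let $G$ be a properly colored digraph with $\delta^+(G)\ge\delta$, and let $u_1,\dots,u_{q^2}$ be distinct vertices. Then there are vertex-disjoint paths starting at $u_1,\dots,u_{q^2}$ whose union is rainbow and has at least $\delta-q^2-2\delta/q$ edges.
\end{lemma}

Several ideas here come from earlier work. Wilson \cite{Wi} extends a path until it must return often to a small set, and then applies the pigeonhole principle to the number of returns. Lemma \ref{finder} follows this idea. Lemma \ref{forest} is essentially his version, with prescribed starting vertices, of a lemma in \cite{BFMPY}, which in turn draws on the switching argument of \cite{BPS}. Joining a few long paths through randomly reserved colors and vertices follows \cite{APS,BFMPY}. The new ingredients are the random selection process and the treatment of sparse recurrent digraphs.

\medskip

Theorem \ref{example} is proved independently in Section \ref{construction}. Its starting point is an example in \cite{Wi} of a tree with edges back to ancestors, in which all rainbow paths \textit{from the root} are short. The main difficulty is to control paths that start elsewhere.

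\section{Finding a Recurrent Subgraph}

\begin{proof}[Proof of Lemma \ref{finder}]
Let $\dist(v)$ be the least length of a rainbow path from $x$ to $v$. For $j\ge0$, let $\tau_j(v)$ be the least $t\ge0$ with $h_t(v)\ge j$. Both are infinite if there is no such path or $t$. Put
\[
V_j=\{v:\dist(v)+\tau_j(v)\le T\}.
\]
Then $V_0\supseteq V_1\supseteq\dots\supseteq V_{q^3}\ni x$. So there is a $j$ with $1\le j\le q^3$ for which the set $B^*=B\cap(V_{j-1}\setminus V_j)$ has size at most $|B|/q^3\le E$.

Let $H$ have vertex set $V_j$, and keep an edge $(v,w)$ inside $V_j$ if $w\in B$ or $\tau_j(w)<\tau_j(v)$. On $V_j$ we have $1\le\tau_j\le T$, which gives \textbf{A2}. Since $\tau_j$ strictly decreases along any walk in $H-B$, the digraph $H$ is $B$-recurrent.

For \textbf{A1}, take $v\in V_j$ and let $t=\tau_j(v)$. Discard the following out-neighbors $w$ of $v$:
\begin{itemize}
\item those with $\one_B(w)+h_{t-1}(w)<j$, of which there are fewer than $E$;
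\item those that do not extend a fixed shortest rainbow path from $x$ to $v$ to a rainbow path, of which there are at most $2T\le E$;
\item those in $B^*$, of which there are at most $E$.
\end{itemize}
Every remaining $w$ has $\dist(w)\le\dist(v)+1$. If $w\notin B$, then $\tau_j(w)\le t-1$, so $w\in V_j$. If $w\in B$, then $\tau_{j-1}(w)\le t-1$, so $w\in V_{j-1}$, and hence $w\in V_j$ because $w\notin B^*$. In both cases $(v,w)$ is an edge of $H$.
\end{proof}

\section{The Recurrent Case}

\begin{proof}[Proof of Lemma \ref{forest}]
Call a family of vertex-disjoint paths starting at $u_1,\dots,u_{q^2}$ a \textit{forest} if its union is rainbow. Let $\mathcal P$ be a forest with the largest possible number $\ell$ of edges. We may assume $\ell\le\delta$. Let $P_1,\dots,P_q$ be its $q$ shortest paths, and let $z_i=\End(P_i)$. Let $S$ consist of $u_1,\dots,u_{q^2}$ and the vertices of $P_1,\dots,P_q$, so that $|S|\le q^2+\ell/q$.

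For $v\in V(\mathcal P)\setminus S$, let $c(v)$ be the color of the edge of $\mathcal P$ entering $v$. Let $C_0$ be the set of colors not on $\mathcal P$, and for $0\le i<q$ put
\[
C_{i+1}=C_i\cup\{c(v):v\in V(\mathcal P)\setminus S\text{ and }(z_{i+1},v)\text{ is an edge with color in }C_i\}.
\]
We claim that for each $c\in C_i$ there is a forest $\mathcal P_c$ on the vertex set $V(\mathcal P)$ that avoids $c$, has $P_{i+1},\dots,P_q$ among its paths, and contains every edge of $\mathcal P$ whose color is not in $C_i$. For $i=0$ take $\mathcal P$. In passing from $i$ to $i+1$, the colors of $C_i$ keep their forests. Suppose that $c(v)\in C_{i+1}\setminus C_i$, where $(z_{i+1},v)$ has color $c\in C_i$. Then $\mathcal P_c$ contains the edge of $\mathcal P$ entering $v$. Replace that edge by $(z_{i+1},v)$. This moves a final segment of a path other than $P_{i+1},\dots,P_q$ to the end of $P_{i+1}$, and gives the required forest for $c(v)$.

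Each $\mathcal P_c$ has $\ell$ edges. By maximality, every edge leaving $z_{i+1}$ with a color in $C_i$ therefore ends in $V(\mathcal P)$. Let $n_i$ be the number of colors of $\mathcal P$ that lie in $C_i$. Only $\ell-n_i$ colors lie outside $C_i$, so there are at least $\delta-\ell+n_i$ such edges. Hence $n_{i+1}\ge n_i+\delta-\ell-|S|$. It follows that $\ell\ge n_q\ge q(\delta-\ell-|S|)$, and so $\delta-\ell\le q^2+2\ell/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{recurrent}]
Put $m=d/q^8$ and $m'=d/q^4$. Let $j\ge0$ be the largest integer for which $H$ has a non-empty induced subgraph $H'$ with
\[
\delta^+(H')\ge\delta-2jm'\qquad\text{and}\qquad|B\cap V(H')|\le q^2d-jE .
\]
Then $j\le q^3$, so $\delta':=\delta^+(H')\ge\delta-2E\ge8E$. From now on we work in $H'$, and replace $B$ by $B\cap V(H')$. For $X\subseteq V(H')$ define
\[
R_0(X)=X,\qquad R_{t+1}(X)=R_t(X)\cup\{v:|N^+(v)\cap R_t(X)|\ge m\}.
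\]
Let $\rho=q^6(T+1)$.

\begin{claim}\label{reach}
If $|X\cap B|\ge E$, then $R_\rho(X)=V(H')$.
\end{claim}

\begin{proof}
Write $R_t=R_t(X)$. By the pigeonhole principle there is an $a$ with $0\le a\le\rho-(T+1)$ for which $B^*=B\cap(R_{a+T+1}\setminus R_a)$ has size at most $|B|/q^6\le m'$. For $v\in B$ put $r(v)=T+1$. For $v\notin B$ let $r(v)$ be the largest number of vertices in a walk in $H'-B$ starting at $v$, so that $1\le r(v)\le T$. Note that $r(w)<r(v)$ for every edge $(v,w)$ with $w\notin B$.

Let $W=\{v:v\notin R_{a+r(v)}\}$. A vertex $v\in W$ has fewer than $m$ out-neighbors in $R_{a+r(v)-1}$. Consider any other out-neighbor $w$. If $w\notin B$, then $w\in W$ because $r(w)\le r(v)-1$. If $w\in B$, then $w\notin R_a$, so $w\in W\cup B^*$. Thus every vertex of $W$ has at least $\delta'-2m'$ out-neighbors in $W$. Also $W\cap X=\emptyset$, so $|B\cap W|\le|B|-E$. The maximality of $j$ forces $W=\emptyset$, which proves the claim.
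\end{proof}

For $u\in B$, let $Z_u$ be the set of vertices $v$ for which there are at least $m$ rainbow paths of length two from $v$ to $u$. Call $u$ a \textit{hub} if $R_{\rho+T+2}(Z_u)=V(H')$.

\begin{claim}\label{hubs}
There are at least $E$ hubs.
\end{claim}

\begin{proof}
Let $\sigma_t(v)$ be the number of $u\in B$ with $v\in R_t(Z_u)$. This is non-decreasing in $t$. Put
\[
\eta=\frac{4m|B|}{\delta'}\le\frac{E}{2T},\qquad\theta_t=\frac{\delta'}2-2-(t+1)\eta .
\]
We use the following double count. Suppose that $|W|\ge\delta'/4$ and each $w\in W$ is assigned at least $\theta$ vertices of $B$. Then at least $\theta-m|B|/|W|\ge\theta-\eta$ vertices of $B$ are assigned to $m$ or more members of $W$.

Call a vertex \textit{rich} if it has at least $\delta'/2$ out-neighbors in $B$. If $w$ is a rich out-neighbor of $v$, then $(v,w,u)$ is a rainbow path for at least $\delta'/2-2$ vertices $u\in B$. So the double count gives:
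\begin{enumerate}
\item[(i)] if $v$ has at least $\delta'/4$ rich out-neighbors, then $\sigma_0(v)\ge\theta_0$;
\item[(ii)] if $v$ has at least $\delta'/4$ out-neighbors $w$ with $\sigma_{t-1}(w)\ge\theta_{t-1}$, then $\sigma_t(v)\ge\theta_t$.
\end{enumerate}
Call $v$ \textit{$t$-poor} if $\sigma_t(v)<\theta_t$. By (i) and (ii), a $t$-poor vertex $v$ with $t\ge1$ has more than $\delta'/2$ out-neighbors that are $(t-1)$-poor and not rich. If $v$ is not rich, one of them lies outside $B$. A $(T+2)$-poor vertex $v_0$ would therefore start a walk $(v_0,v_1,\dots,v_{T+2})$ with $v_2,\dots,v_{T+2}\notin B$, contradicting recurrence.

Hence $\sigma_{T+2}(v)\ge\theta_{T+2}\ge2E$ for every $v$. So $B\ne\emptyset$, and at least $2E|B|$ pairs $(v,u)\in B\times B$ satisfy $v\in R_{T+2}(Z_u)$. It follows that at least $E$ vertices $u\in B$ have $|R_{T+2}(Z_u)\cap B|\ge E$. By Claim \ref{reach} they are all hubs.
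\end{proof}

Let $y$ be any vertex of $H'$, and let $F$ be given. Put $u_1=y$, and choose distinct hubs $u_2,\dots,u_{q^2}$ outside $F\cup\{y\}$.

For $2\le i\le q^2$ and $v\in V(H')$, let $t$ be minimal with $v\in R_t(Z_{u_i})$. If $t=0$, an \textit{$i$-move} from $v$ is a rainbow path $(v,w,u_i)$. If $t\ge1$, it is an edge $(v,w)$ with $w\in R_{t-1}(Z_{u_i})$. Any sequence of $i$-moves arrives at $u_i$ after at most $\rho+T+4\le2q^{10}$ edges.

The \textit{kit} of a move consists of the vertex $w$ and the one or two colors of the move. There are at least $m$ $i$-moves from $v$. Since the coloring is proper, the kit of each meets the kits of at most two others. So we can fix at least $m/3$ of them with pairwise disjoint kits.

Now \textit{reserve} each vertex and each color independently with probability $1/q$. For given $v$ and $i$, the expected number of fixed moves whose whole kit is reserved is at least $m/(3q^3)\ge q^{13}/3$. There are at most $q^2d^T=\exp(O(q^4\log q))$ pairs $(v,i)$. By the Chernoff bound and a union bound, there is an outcome in which:
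\begin{enumerate}
\item[\textbf{B1}] for all $v$ and $i$, at least $q^{13}/6$ $i$-moves from $v$ have pairwise disjoint, fully reserved kits;
\item[\textbf{B2}] every vertex has at most $4E$ out-edges with a reserved head or a reserved color.
\end{enumerate}

Delete from $H'$ everything in $F$, all edges with reserved colors, and all reserved vertices other than $u_1,\dots,u_{q^2}$. By \textbf{B2}, what remains has minimum out-degree at least $\delta'-5E$. By Lemma \ref{forest} it contains disjoint paths $P_1,\dots,P_{q^2}$ starting at $u_1,\dots,u_{q^2}$, whose union is rainbow and has at least $\delta'-8E\ge\delta-10E$ edges.

For $i=2,\dots,q^2$ in turn, join $\End(P_{i-1})$ to $u_i$ by $i$-moves. Each time, use a fully reserved kit that avoids $F$, the vertices $u_1,\dots,u_{q^2}$, and all kits used earlier. At most $2T+q^2+4q^{12}<q^{13}/6$ vertices and colors have to be avoided, so \textbf{B1} always provides such a move. These kits contain no vertex or color of the $P_i$. The result is a rainbow path from $y$ that avoids $F$ and contains every $P_i$.
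\end{proof}

\section{Proof of Theorem \ref{main}}\label{main_proof}

Delete edges so that every out-degree is exactly $d$. We run a random process that maintains a rainbow path $P$ and a vertex set $B$. Initially $P$ consists of the given starting vertex and $B=\emptyset$.

The process runs in rounds. At the start of a round let $x=\End(P)$. Let $G'$ be obtained from $G$ by deleting $V(P)\setminus\{x\}$ and all edges with colors in $C(P)$. We stop if one of the following holds, tested in this order:
\begin{enumerate}
\item[\textbf{S1}] $|P|\ge d$;
\item[\textbf{S2}] $\delta^+(G')<13E$;
\item[\textbf{S3}] $h_T(x)\ge q^3$, where $h$ is given by Definition \ref{cost} for $G'$ and the current set $B$.
\end{enumerate}
Otherwise we extend $P$ by $T$ steps. During the round, $G'$ and $h$ stay fixed, and $B_0$ denotes the set $B$ at its start.

Suppose that $P$ ends at $v$ and $t$ steps remain. At least $E$ out-neighbors $w$ of $v$ in $G'$ satisfy
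\begin{equation}\label{step}
\one_{B_0}(w)+h_{t-1}(w)\le h_t(v).
\end{equation}
Discard the at most $2T$ of them that would repeat a vertex or color of $P$, and the at most $q^2T$ that lie in $B\setminus B_0$. At least $q^2$ remain. If one of these lies in $B_0$, we move to it and call the step \textit{forced}. Otherwise we take a set $O$ of $q^2$ of them, add $O$ to $B$, and move to a uniformly random vertex of $O$. We call this step \textit{random}. All other choices are made by a fixed rule.

The sets $O$ are pairwise disjoint. At all times $|B|\le q^2|P|$ and $|P|<d+T\le2d$. Summing \eqref{step} shows that a round has at most $h_T(x)<T/q$ forced steps, so there are at most $2E$ forced steps in total.

For $z\in V(G)$, let $X_z$ be the number of random steps that enter $N^+(z)$.

\begin{claim}
In some outcome, $X_z\le E+25\log_d\Delta$ for every $z\in V(G)$.
\end{claim}

\begin{proof}
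For each random step put $p=|O\cap N^+(z)|/q^2$, and define
\[
M_z=q^{X_z}\prod\bigl(1+(q-1)p\bigr)^{-1},
\]
where the product is over the random steps. Given the past, each random step multiplies this quantity by a factor of mean one. So $\mathbb EM_z=1$. As the sets $O$ are disjoint, the numbers $p$ sum to at most $d/q^2$, and hence $M_z\ge q^{X_z}\exp(-E)$.

Let $A_z$ be the event that $N^+(z)$ meets the final set $B$. Outside $A_z$ we have $X_z=0$ and $M_z=1$, so $\mathbb E[M_z\one_{A_z}]=\mathbb P(A_z)$. At most $\Delta|B|\le2q^2d\Delta$ of the events $A_z$ occur in any outcome. Therefore
\[
\mathbb E\sum_zM_z\one_{A_z}\le2q^2d\Delta .
\]
Take an outcome in which the sum is at most $2q^2d\Delta$. Then every $z$ satisfies
\[
X_z\le\frac{E+\ln(2q^2d)+\ln\Delta}{\ln q}\le E+25\log_d\Delta .\qedhere
\]
\end{proof}

Fix such an outcome and consider the moment when the process stops. If \textbf{S1} holds we are done. Otherwise, every vertex has at most $s=3E+1+25\log_d\Delta$ out-neighbors on $P$, so
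\[
\delta:=\delta^+(G')\ge d-|P|-s .
\]
We claim that $G'$ has a rainbow path from $x$ of length at least $\delta-13E$. This is trivial under \textbf{S2}. Under \textbf{S3} we have $|B|\le q^2d$, so Lemma \ref{finder} gives a $B$-recurrent subgraph $H$ with $\delta^+(H)\ge\delta-3E\ge10E$. Let $y$ be the vertex given by Lemma \ref{recurrent}. By \textbf{A2} there is a rainbow path $Q$ in $G'$ from $x$ to $y$ with $|Q|<T$. Applying Lemma \ref{recurrent} with $F=(V(Q)\setminus\{y\})\cup C(Q)$ extends $Q$ by at least $\delta-13E$ edges, as claimed.

Appending this path to $P$ gives a rainbow path of length at least
\[
d-s-13E\ge d-20\,d^{23/24}-25\log_d\Delta .
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{example}}\label{construction}

Our digraph is a network of trees whose vertices remember the colors used to reach them. An edge back to an ancestor is useless to a path that entered the tree at its root. We can therefore forbid some colors at a vertex, without lowering its out-degree, by replacing their edges with back edges.

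A path that starts inside a tree can use back edges, and so can pick up colors that are not remembered. We use trees of two heights to deal with this. In a short tree only a few colors can be hidden, and we allow for them about $d$ steps later by forbidding many colors in a long tree. In either kind of tree the hidden colors come from a small known set, so we can alternatively protect some colors outside that set. Doing so makes the known sets of later trees larger, and we arrange that this happens at most four times in succession.

\medskip

Fix the constants $L=1000$ and $K=36^{18L}$.

\begin{lemma}\label{gadget}
Let $g$ be a positive integer, and put $r=Kg$, $w=Lr$ and $n=\lfloor d/w\rfloor$. If $n\ge1000$, then there is a properly colored digraph $G$ with $\delta^+(G)\ge d$ and $\Delta^-(G)\le d^{w+2}$ in which every rainbow path has length at most $d-g+n+17000$.
\end{lemma}

This implies Theorem \ref{example}. Put $c=1/(4000LK)$ and $g=\lfloor4ck\rfloor\ge2ck$. Then $w\le k/1000$, so $n\ge1000$ and $w+2\le k$. Since $d\le c^2k^2$, we have $n\le d/g\le ck/2$. Hence $g-n-17000\ge ck$ for large $d$.

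The rest of this section proves Lemma \ref{gadget}. Note that $nw\le d<(n+1)w$.

\subsection{The schedule}
We divide time into \textit{windows}, where window $i\in\mathbb Z$ consists of the steps $(i-1)w+1,\dots,iw$. Let $p=\lfloor5n/2\rfloor$. Call window $j$ \textit{exempt} if the residue of $j$ modulo $p$ lies in $[0,3n/4]$. Call window $i$ \textit{long} if $n-2\le i-j\le n+1$ for some exempt $j$, and \textit{short} otherwise. Since $3n/4<n-2$ and $n+1<p-3n/4$, exempt windows are short.

Write $j\to i$ if $j$ is not exempt and $n-16\le i-j\le n+1$. There is no chain $j_0\to j_1\to\dots\to j_5$. Indeed, modulo $p$ the numbers $j_a-j_0$ for $a=0,1,2,3,4$ would lie within $65$ of $0,\,n,\,2n,\,n/2,\,3n/2$ respectively. So $j_0,\dots,j_4$ would leave cyclic gaps of at most $n/2+130<3n/4$, and one of them would be exempt.

Let $s_i$ be one plus three times the largest number of arrows in a chain ending at $i$. Then $s_i$ has period $p$, we have $1\le s_i\le13$, and $j\to i$ implies $s_i\ge s_j+3$.

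Say that $i$ \textit{guards} $j$ if $j$ is not exempt and $n-s_j-3\le i-j\le n+1$. In that case $j\to i$. So each window guards, and is guarded by, at most $18$ windows. Moreover, setting $a_i=(i-n+s_i)w$,
\begin{equation}\label{guard}
jw\le a_i\qquad\text{whenever $i$ guards $j$.}
\end{equation}

\subsection{Vertices, tree edges and links}
The vertices are the tuples $(i,x,y,\sigma)$ with $i\in\mathbb Z_p$, $x\in[d]^{2nw}$, $y\in[d]$, and $\sigma\in[d]^h$ for some $0\le h\le w$. Such a vertex lies in window $i$, has \textit{depth} $h$, and has \textit{time} $t=(i-1)w+h$. Its \textit{record} is the word $x\sigma$, whose letters we index as
\[
c_{(i-1-2n)w+1},\dots,c_{t-1},c_t .
\]
Here we choose an integer representative of $i$. The choice does not matter, because the schedule has period $p$.
\begin{itemize}
\item If $h<w$, then for each $b\in[d]$ there is a \textit{tree edge} of color $b$ to $(i,x,y,\sigma b)$.
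\item If $h=w$, then for each $y'\in[d]$ there is a \textit{link} to $(i+1,x',y',\emptyset)$, where $x'$ consists of the last $2nw$ letters of $x\sigma$.
\end{itemize}
Below we delete some tree edges and add \textit{back edges}. Every link and every back edge receives its own color, which lies outside $[d]$ and is used nowhere else. The words ancestor and descendant refer to the trees before any deletion.

The \textit{block length} is $w$ in long windows and $r$ in short ones. A vertex whose depth is less than $w$ and divisible by the block length is the \textit{root} of a \textit{block}. The block consists of the root and its descendants at distance less than the block length. That distance is the \textit{level} of the vertex. Each vertex of depth $w$ forms a block by itself.

\medskip

We now define some sets of colors in terms of a record. Let $N(a,t)=[d]\setminus\{c_{a+1},\dots,c_t\}$. Put $U_j=N(a_j,(j-1)w)$ if the letters $c_{a_j+1},\dots,c_{(j-1)w}$ are distinct, and $U_j=\emptyset$ otherwise. For $t\ge jw$ put
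\[
Y_j=U_j\cup\{c_{(j-1)w+1},\dots,c_{jw}\},\qquad S_j(t)=N(jw,t)\setminus Y_j .
\]
Then
\begin{equation}\label{sizes}
|U_j|<(s_j+2)w\le15w,\qquad|Y_j|<(s_j+3)w .
\end{equation}
For a vertex in window $i$, the word $x$ determines $U_i$. It also determines $Y_j$ for every $j$ guarded by $i$, since then $a_j\ge(i-2n)w$.

\subsection{Back edges}
Let $v$ be a vertex in window $i$ with depth $h<w$ and time $t$, and let $t_0$ be the time of the root of its block. We apply the following rules at $v$.
\begin{enumerate}
\item[\textbf{R1}] For each $j$ guarded by $i$, let $z=\min\{r,|S_j(t_0)|\}$, and let $Z$ consist of the $z$ smallest colors in $S_j(t_0)$. Suppose that $c_{jw+1},\dots,c_t$ are distinct and $|Z\cap N(t_0,t)|\le\lfloor z/36\rfloor$. Then delete the tree edges leaving $v$ with colors in $Z\cap N(t_0,t)$. Add a back edge \textit{of type $j$} from $v$ to each ancestor in its block whose level is less than $z/2$ and congruent to $i-j$ modulo $18$.
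\item[\textbf{R2}] Suppose that $i$ is long, $h>2r$, and the last $d-(h-2r)$ letters of the record are distinct. Then delete the $h-2r$ tree edges leaving $v$ whose colors are not among these letters. Add back edges from $v$ to its ancestors at levels $r,\dots,h-r-1$.
\end{enumerate}
When \textbf{R1} applies, $v$ has level at least $z-\lfloor z/36\rfloor\ge z/2$, so at least $\lfloor z/36\rfloor$ back edges of type $j$ are added. Thus each application of a rule adds at least as many edges as it deletes. Different applications at $v$ use different ancestors. Hence the resulting digraph $G$ has $\delta^+(G)\ge d$.

Each vertex receives at most one tree edge, so the coloring is proper. It also receives at most $d^{w+1}$ links and at most $2d^w$ back edges, so $\Delta^-(G)\le d^{w+2}$.

\subsection{The start of a path}
Let $P$ be a rainbow path in $G$ starting in window $i$. Along $P$ we let the representative of the window increase by one at each link.

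After leaving its first block, $P$ enters every block at the root. All ancestors of the current vertex in that block have then been visited. So \textit{all back edges of $P$ lie in its first block}. In particular there are $w$ tree edges between consecutive links. As $P$ has at most $d$ tree edges, it has at most $n+1$ links.

\begin{claim}\label{start}
The following hold.
\begin{enumerate}
\item[\textbf{C1}] Every tree edge of $P$ that precedes a back edge has its color in $U_i$.
\item[\textbf{C2}] $P$ has at most $54$ back edges if $i$ is short, and at most $54+16L$ if $i$ is long.
\end{enumerate}
\end{claim}

\begin{proof}
The back edges cut the part of $P$ in the first block into \textit{descents}, which consist of tree edges.

Suppose a descent ends at a vertex $v=(i,x,y,\sigma)$, of depth $h$ and time $t$, that sends a back edge. Then the letters $c_{a_i+1},\dots,c_t$ of its record are distinct. For \textbf{R1} this follows from \eqref{guard}. For \textbf{R2} it holds because $t-d+h<(i-n+1)w\le a_i$. Hence all letters of $\sigma$, which include the colors of the descent, lie in $U_i$. The set $U_i$ is the same throughout the block, so \textbf{C1} follows.

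The head of a back edge of $P$ is not on the preceding descent, so it is a proper ancestor of the first vertex of that descent. Thus the levels of these heads strictly decrease along $P$. Fix $j$ guarded by $i$. The set $Z$ in \textbf{R1} depends only on $j$ and the block. After the first back edge of type $j$, every descent starts at a level less than $z/2$. If such a descent is followed by another back edge of type $j$, it uses more than $z-z/36-z/2>z/3$ colors of $Z$. Since $P$ is rainbow, this happens at most twice. So \textbf{R1} accounts for at most $3\cdot18=54$ back edges of $P$.

A back edge from \textbf{R2} lowers the level by more than $r$. The initial level is less than $w$. By \textbf{C1} and \eqref{sizes}, fewer than $15w$ tree edges precede the last back edge. So \textbf{R2} accounts for at most $16w/r=16L$ back edges, and for none if $i$ is short.
\end{proof}

Thus $P$ has at most $n+17000$ edges that are not tree edges. To prove Lemma \ref{gadget}, it remains to show that $P$ has at most $d-g$ tree edges. From now on we write $j$ for the window in which $P$ starts.

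\subsection{Case 1: $j$ is not exempt}
If $P$ never reaches depth $w$, then by \textbf{C1} it has at most $16w\le d-g$ tree edges. Otherwise, let $v$ be its first vertex of depth $w$, and compute $Y_j$ from the record of $v$. Every tree edge of $P$ before $v$ has its color in $Y_j$. For edges before the last back edge this is \textbf{C1}, and the colors of the others are letters of window $j$ in the record of $v$.

After $v$, the tree edges of $P$ have the distinct colors $c_{jw+1},\dots,c_t$, where $t$ is the time of $\End(P)$. In particular $t\le jw+d<(j+n+1)w$. No color of $S_j(t)$ appears on $P$, so it suffices to show that $|S_j(t)|\ge g$.

The first window guarding $j$ begins at time $t^*=(j+n-s_j-4)w$. For $jw\le t'\le\min\{t,t^*\}$, \eqref{sizes} gives
\[
|S_j(t')|\ge nw-(n-s_j-4)w-(s_j+3)w=w\ge r .
\]
Every tree edge of $P$ after time $t^*$ lies in a window guarding $j$, so these edges leave vertices in at most $18L$ blocks. Consider one of these blocks, with root at time $t_0$, and let $Z$ and $z$ be as in \textbf{R1}. Each step uses at most one color of $Z$. Once only $\lfloor z/36\rfloor$ of these colors are unused, \textbf{R1} has deleted the edges that carry them. Hence, up to and including the step that leaves the block,
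\[
|S_j(t')|\ge\Big\lfloor\frac{\min\{r,|S_j(t_0)|\}}{36}\Big\rfloor .
\]
Iterating gives $|S_j(t)|\ge\lfloor r/36^{18L}\rfloor=g$, as required.

\subsection{Case 2: $j$ is exempt}
Now $j$ is short. By \textbf{C2}, at most $55r$ tree edges of $P$ leave vertices of its first block. Since $w/4-55r\ge g$, it suffices to show that $P$ has fewer than $d-w/4$ further tree edges.

Suppose not. Let $t_1$ be the time of the first vertex of $P$ outside its first block, so that $(j-1)w<t_1\le jw$. Then $P$ takes a tree edge from time $t=t_1+d-w/4-1$ to time $t+1$. Write $t=(i-1)w+h$ with $0\le h<w$. We have $j+n-1\le i\le j+n+1$, so both $i-1$ and $i$ are long.

If $h\ge w/3$, put $t'=t$ and $h'=h$. Otherwise put $t'=t-h-1$ and $h'=w-1$. In either case $P$ takes a tree edge from a vertex of time $t'$ and depth $h'>2r$ in a long window. Since $w=1000r$, in either case
\[
t'-t_1\ge d-(h'-2r).
\]
So the last $d-(h'-2r)$ letters in the record of this vertex are the colors of distinct earlier edges of $P$, and in particular they are distinct. By \textbf{R2}, every tree edge leaving the vertex has one of these colors. This contradicts the assumption that $P$ is rainbow, and completes the proofs of Lemma \ref{gadget} and Theorem \ref{example}.\qed

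\section{Concluding Remarks}

We have not optimized the exponent $23/24$. Lemma \ref{forest} already loses $\Omega(d^{2/3})$ for every choice of $q$, so reaching $d-1$ in regular digraphs will need further ideas. Our construction gives nothing when $\log_d\Delta=o(\sqrt d)$, because the links supply about $d/w$ extra colors. It remains possible that $f(d,\Delta)=d-O(1)$ when $\Delta$ is polynomial in $d$.

\medskip

With no bound on the in-degree, the guaranteed length of a rainbow path lies between $d/2$ and $(1-c)d$. Our constant $c$ is tiny, and it would be interesting to find the true constant.

\medskip

Finally, Theorem \ref{main} gives a rainbow path of length $d-o(d)$ in every properly colored undirected graph with minimum degree $d$ and maximum degree $d^{o(d)}$. Our counterexample depends on the back edges being usable in only one direction, so it does not decide whether this bound on the maximum degree is needed.

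\end{document}
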